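# Analytical study of the exact boundary of global stability: the complex Lorenz system with large detuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuznetsov, Mokaev, Shoreh, Prasad and Shrimali [1] gave inner and outer estimates for the boundary of global stability of the complex Lorenz system and studied the gap between them numerically. Here the gap is closed for $\sigma\ge 2b+3$ and all sufficiently large detunings. This range contains the classical values $\sigma=10$, $b=8/3$. Every solution tends to the origin or to the rotating wave if and only if the pump does not exceed the Hopf threshold of that wave. Just above the threshold, one invariant torus attracts almost all solutions. For the remaining $\sigma>b/2$ we obtain an inner estimate that grows as the square of the detuning. The equivalence of local and global stability fails when $\sigma$ is slightly larger than $b+1$. All proofs are analytical.

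## I. Introduction

A dissipative system is *globally stable* if all its trajectories tend to the stationary set. This property can be lost in two ways. The stationary set may lose its local stability, and then the boundary of global stability is *trivial*: linearization finds it. Or oscillations may appear while the stationary set is still locally stable, and then the boundary is *hidden* [1, 2]. Lyapunov functions estimate the boundary from inside and linearization estimates it from outside. The two estimates rarely meet.

We study this problem for the complex Lorenz system
$$
\dot X=\sigma(Y-X),\qquad \dot Y=rX-aY-XZ,\qquad \dot Z=-bZ+\operatorname{Re}(X^*Y),\tag{1}
$$
where $X,Y\in\mathbb C$, $Z\in\mathbb R$, $\sigma,b>0$, $r=r_1+ir_2$ and $a=1-ie$. The *laser case* is $e=-r_2$. We first recall the known results.

**1) The real Lorenz system.** Global stability holds for $r<(\sigma+b)(b+1)/\sigma$, see [3]. For $\sigma=10$, $b=8/3$, Parker [4] proved it for $r\le12$ with computer assistance. The equilibria remain stable up to $r\approx24.74$. Their Hopf bifurcation is subcritical whenever it occurs [5], so it is never the boundary of global stability.

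**2) Inner estimation for system (1).** All solutions are bounded [6, 7]. Theorem 4 of [1], based on [6, 7], gives three sufficient conditions for global stability. Two of them require $r_1<1$. The third is the Leonov–Reitmann condition for the laser case. If $2\sigma>b$, it fails for all $r_1>1$ once $|r_2|$ is large (Remark 1).

**3) Outer estimation for system (1).** Fowler, Gibbon and McGuinness [8] found an exact rotating wave, which is a circle of equilibria in the laser case. They also found the value $r_1=r_H$ at which it loses stability; see also [9, 10]. Ning and Haken [9] and Kiselev [11] observed that detuning can make this bifurcation supercritical. These results are local, and they do not exclude distant oscillations for $r_1<r_H$.

**4) The exact boundary.** Our main result, Theorem 2, states that for $\sigma\ge2b+3$ and large detuning
$$
\text{system (1) is globally stable}\iff r_1\le r_H .
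$$
For example, in the laser case with $\sigma=10$, $b=8/3$, the boundary is exactly $r_H$, and $r_H=\frac{99}{76}r_2^2+O(1)$ as $|r_2|\to\infty$. To our knowledge, no earlier criterion reaches the Hopf threshold.

For large detuning, system (1) is a small perturbation of an integrable one. A related averaging, for large $r_1$, was used by Fowler and McGuinness [12]. We also use the reduction by the common phase, as in [13], and auxiliary functions for time averages, as in [14]. The new ingredients are two inequalities, Lemmas 3 and 4, which control oscillations of every amplitude up to and including the threshold.

## II. The complex Lorenz system

Put $\mu=\sigma+1$, $c=\sigma-b/2$ and
$$
\varpi=\frac{\sigma(e+r_2)}{\mu},\quad \omega=\varpi-\frac e2,\quad r_{1c}=1+\frac{(e+r_2)(e-\sigma r_2)}{\mu^2},\quad \rho=\sigma(r_1-r_{1c}),\quad G=1+\frac{4\omega^2}{\mu^2}.
$$
We call $\omega$ the *detuning*. In the laser case $\varpi=0$, $\omega=r_2/2$ and $r_{1c}=1$.

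Eliminate $Y$ and set $W=X\exp(-i\varpi t)$, $u=\sigma Z-|X|^2/2$. Then (1) becomes
$$
\ddot W+(\mu+2i\omega)\dot W+\big(\tfrac12|W|^2+u-\rho\big)W=0,\qquad \dot u=c|W|^2-bu.\tag{2}
$$
The stationary set of (2) consists of the origin $S_0$ and, for $\rho>0$, the circle
$$
\mathcal C=\{\,|W|^2=I,\ \dot W=0,\ Z=I/b\,\},\qquad I=b(r_1-r_{1c}).
$$
We call (1) *globally stable* if every solution tends to $S_0$ or to $\mathcal C$. In the laser case this is the notion used in [1]. Otherwise $\mathcal C$ is the rotating wave of [8], and the notion refers to the rotating frame. After identifying states that differ by a common phase, $\mathcal C$ becomes one equilibrium $O$ of a four-dimensional *reduced system*.

**Lemma 1** ([8–10]). *For $\rho>0$, the origin has an eigenvalue with positive real part. Let also $\sigma>b+1$, and let $I_H$ be the unique positive root of*
$$
\Delta(I)=\big(b\mu^2G+(\mu+2\sigma)I\big)\big(2\mu^3G+2\mu b(2\mu+b)-(\sigma-b-1)I\big)-2\sigma\mu(2\mu+b)^2I .
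$$
*Then $O$ is linearly stable for $0<I<I_H$ and has an eigenvalue with positive real part for $I>I_H$. Moreover,*
$$
r_H:=r_{1c}+\frac{I_H}{b}=r_{1c}+\frac{8(\sigma+1)\,\omega^2}{b(\sigma-b-1)}+O(1),\qquad|\omega|\to\infty.\tag{3}
$$

Indeed, the characteristic polynomial at $O$ is $\Lambda(\Lambda+b)\big((\Lambda+\mu)^2+4\omega^2\big)+I(\Lambda+\mu)(\Lambda+2\sigma)$, and $\Delta$ is its third Hurwitz determinant.

The next lemma provides bounds that are uniform in $\omega$. Part (a) is a standard Lyapunov argument (cf. [7]), included for completeness. Constants $C$ depend only on $\sigma$ and $b$.

**Lemma 2.** *Let $c>0$.*

*(a) If $\rho\le0$, every solution tends to $S_0$.*

*(b) If $\rho>0$, then $|W|^2+|\dot W|+|u|\le C(\rho+G)$ on every compact invariant set.*

*(c) There is $\eta_0=\eta_0(\sigma,b)>0$ such that (1) is globally stable for $\rho\le\eta_0G$.*

*Proof.* Write $W^*\dot W=m+iL$. By (2),
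$$
\dot m=|\dot W|^2-\mu m+2\omega L-(\sigma Z-\rho)|W|^2,\quad \dot L=-\mu L-2\omega m,\quad \tfrac{d}{dt}|\dot W|^2=-2\mu|\dot W|^2-2(\sigma Z-\rho)m.
$$
Hence the function
$$
V=\tfrac12\big|\dot W+\sigma(1+2i\omega/\mu)W\big|^2+\tfrac12(\sigma G-\rho)|W|^2+\tfrac12(\sigma Z)^2
$$
satisfies $\dot V=-|\dot W|^2-b(\sigma Z)^2+\sigma\rho|W|^2$. LaSalle's principle gives (a).

On a compact invariant set $u\ge0$, that is, $|W|^2\le2\sigma Z$. At a maximum point of $V$ on this set we have $\dot V=0$, so $Z$, $|W|^2$ and $|\dot W|$ are at most $C\rho$ there. Thus $V\le C\rho(\rho+G)$ on the whole set, which implies (b). If $\rho\le\sigma G/2$, then $V\ge\sigma G|W|^2/4$, and therefore $|W|^2\le C\rho$ on the set.

For (c), let $\rho>0$ and use an energy function as in [6]:
$$
\frac d{dt}\Big(\tfrac12|\dot W|^2+\tfrac18|W|^4+\tfrac12(u-\rho)|W|^2-\frac{bu^2}{4c}\Big)=-\mu|\dot W|^2+\frac{\dot u^2}{2c}.\tag{4}
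$$
The functions $g=\dot u$ and $n=\omega g+cL$ satisfy $\dot g=-bg+2cm$ and $\dot n=-bn+c(b-\mu)L$. By Young's convolution inequality, for large $t_0$ and all $t>t_0$,
$$
G\int_{t_0}^t\dot u^2\le C\int_{t_0}^t(m^2+L^2)+O(1)\le C\rho\int_{t_0}^t|\dot W|^2+O(1).
$$
If $\rho/G$ is small, (4) gives $\dot W,\dot u\in L^2(0,\infty)$. These functions are uniformly continuous, so they tend to zero. The limit set of the solution is connected and consists of equilibria, which proves (c). ∎

## III. Inner estimation: global stability for large detuning

**Theorem 1.** *Let $2\sigma>b$. There is $\omega_0=\omega_0(\sigma,b)$ such that, for $|\omega|\ge\omega_0$, system (1) is globally stable under either of the following conditions:*

1. *$\sigma\ge2b+3$ and $r_1\le r_H$;*
2. *$\sigma<2b+3$ and $r_1\le r_{1c}+16\,\omega^2/b$.*

The proof occupies this section.

### A. Scaling

By complex conjugation we may take $\omega>0$. Set
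$$
\tau=\omega t,\quad W=\omega\,\xi\exp(-i\tau),\quad k=1+\frac{u-\rho}{\omega^2},\quad \varepsilon=\frac\mu\omega,\quad\gamma=\frac c\mu,\quad\beta=\frac b\mu,\quad s_0=\frac I{\omega^2}.
$$
Write $s=|\xi|^2$, $\ell=\operatorname{Im}(\xi^*\xi')$ and $\kappa=k-1+s_0/2$, where the prime is $d/d\tau$. Then
$$
\xi''+\varepsilon(\xi'-i\xi)+(s/2+k)\xi=0,\qquad k'=\varepsilon\big(\gamma(s-s_0)-\beta\kappa\big).\tag{5}
$$
The point $O$ is given by $s=\ell=s_0$, $s'=0$, $\kappa=0$. With $E=\frac12|\xi'|^2+\frac18s^2+\frac12ks$ and $H=E-\ell$, we have
$$
\ell'=\varepsilon(s-\ell),\qquad H'=-\varepsilon|\xi'-i\xi|^2+\tfrac12k's.\tag{6}
$$

Here $0<\gamma<1$, and $\sigma\ge2b+3$ means $\gamma\ge3/4$. Put
$$
\bar\gamma=\max(\gamma,\tfrac34),\qquad S=\frac8{2\bar\gamma-1}\in(8,16],\qquad j=\frac{1-\bar\gamma}2=\frac14-\frac2S .
$$
For $\gamma\ge3/4$, formula (3) shows that $s_H(\varepsilon):=I_H/\omega^2\to S$ as $\varepsilon\to0$.

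For $\varepsilon=0$ the quantities $k,\ell,E$ are constant. If $\ell>0$, then $s(\tau)$ is periodic or constant. Denote its time average by $\langle\cdot\rangle$ and define
$$
M=\langle s\rangle,\quad v=\langle(s-M)^2\rangle,\quad y=\ell/M,\quad x=M-s_0,
$$
$$
q=k+\tfrac12M-y^2,\qquad R=q+(1-y)^2=\kappa+\tfrac12x+2(1-y).
$$
The virial identity $\langle|\xi'|^2\rangle=\frac12\langle s^2\rangle+kM$ gives
$$
T:=\langle|\xi'-i\xi|^2\rangle=MR+\tfrac12v.\tag{7}
$$

### B. Two inequalities for the unperturbed orbits

**Lemma 3.** *Let $\varepsilon=0$, $\ell>0$, $p\ge1/16$ and $y_p=\sqrt{pM}$. Then*
$$
q+\Big(\frac14-2p\Big)\frac vM\ \ge\ -\frac83\,\frac{y_p\,(y_p-y)_+^2}{y}.\tag{8}
$$
*If $y\ge y_p$ and $v>0$, the left side is strictly positive. If $v=0$, then $q=0$. As an orbit shrinks to one with constant $s>0$,*
$$
q=\Big(\frac{2y^2}M-\frac14\Big)\frac vM+\chi\Big(\frac{y^2}M\Big)\frac{v^2}{M^3}+o(v^2),\qquad \chi(z)=\frac{64z(1+8z)-1}{32(1+4z)}.\tag{9}
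$$

The proof is in Appendix A. We also allow *degenerate data*, meaning $M=v=0$, $y>0$ and $q\ge0$, with the conventions $v/M=0$ and $T=0$. They satisfy (7) and (8).

**Lemma 4.** *Let $0<s_0\le S$, $\lambda=s_0/S$ and $\varphi(\kappa)=\kappa+\lambda\min(\kappa,2)$. For every orbit of Lemma 3 and all degenerate data,*
$$
\mathcal D:=T-\frac{\bar\gamma}2(v+x^2)-\varphi(\kappa)x-2(1+\lambda)\Big[x(1-y)-s_0\frac{(1-y)^2}y\Big]\ge0 .
$$
*Equality holds only at $O$.*

*Proof.* Put $A=\min(\kappa,2)+2(1-y)$. Then $A<4$ and $A\le R-x/2$, with equality in the latter if $\kappa\le2$. By (7),
$$
\mathcal D=s_0R+j(v+x^2)-\lambda xA+2(1+\lambda)s_0\frac{(1-y)^2}{y}.\tag{10}
$$
We distinguish three cases.

**Case 1: $x\ge S$.** Since $s_0=\lambda S$, $R\ge A+x/2$ and $S\ge8$,
$$
\mathcal D\ge\lambda\big[Sx/2-A(x-S)\big]\ge4\lambda S>0 .
$$

**Case 2: $x<0$ and $\kappa>2$.** Put $n=M/s_0<1$ and $p=\frac18-\frac12jn\ge1/S$. Then
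$$
pS=1+(S/8-1)(1-n)\le2-n,\qquad y_p^2\le\lambda n(2-n)\le\lambda\le1 .
$$
Hence $(y_p-y)_+\le y_p(1-y)_+$, and (8) gives $s_0q+jv\ge-\frac83\lambda s_0(1-y)_+^2/y$. Therefore
$$
\mathcal D\ge2\lambda|x|(2-y)+2(1+\lambda)s_0\frac{(1-y)^2}y-\frac83\lambda s_0\frac{(1-y)_+^2}y .
$$
For $y\le1$ this is positive because $2(1+\lambda)>8\lambda/3$. For $y>1$ it is positive because $\lambda|x|\le s_0$ and $(1-y)^2/y>(y-2)_+$.

**Case 3: $0\le x<S$, or $x<0$ and $\kappa\le2$.** Now $xA\le x(R-x/2)$. Put $h=s_0-\lambda x>0$. From (10),
$$
\mathcal D\ge hq+jv+F,\qquad F:=\frac{\lambda x^2}2+2(1+\lambda)s_0\frac{(1-y)^2}y .
$$
Apply (8) with $p=\max\{1/S,\ \frac18-\frac{jM}{2h}\}$. It gives $hq+jv\ge-\frac83hy_p(y_p-y)_+^2/y$.

If $y<y_p$, write $y_p-y=y_p(1-y)+y(y_p-1)$. The Cauchy–Schwarz inequality yields
$$
hy_p\frac{(y_p-y)^2}y\le(\theta_1+\theta_2)F,\qquad\theta_1=\frac{hy_p^3}{2(1+\lambda)s_0},\quad\theta_2=\frac{2hy_p^2(y_p-1)_+^2}{\lambda x^2}.
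$$
For $x=0$ we have $y_p^2=\lambda\le1$, and we put $\theta_2=0$. We claim that $\theta_1+\theta_2\le7/20$.

Let $m=M/S$, so that $h=s_0(1+\lambda-m)$ and $x=S(m-\lambda)$. Since $S\ge8$ and $(y_p-1)_+\le\frac12(y_p^2-1)_+$,
$$
\theta_1=\frac{(1+\lambda-m)y_p^3}{2(1+\lambda)},\qquad\theta_2\le\frac{(1+\lambda-m)\,y_p^2\,(y_p^2-1)_+^2}{16(m-\lambda)^2}.
$$

**3.1.** Let $x\ge0$. Then $h\le M$, so $p=1/S$ and $y_p^2=m<2$. Also $(m-1)_+\le m-\lambda$. Thus
$$
\theta_1\le\tfrac14(2-m)m^{3/2}<0.27,\qquad\theta_2\le\tfrac1{16}(2-m)m\le\tfrac1{16},
$$
where the first expression is largest at $m=6/5$. The claim follows.

**3.2.** Let $x<0$, and write $M=(1-n)s_0$ with $0<n\le1$. Then $1+\lambda-m=1+\lambda n$ and
$$
pS=1+(S/8-1)(1-M/h)\le2-\frac{1-n}{1+n}.
$$
Consequently $y_p^2\le\lambda Q$, where
$$
Q=\frac{(1-n)(1+3n)}{1+n}=1+\frac{n(1-3n)}{1+n}\le\frac{13}{12}.
$$
Put $d=(1-3n)^2$. Then $(1+n)Q=(4-d)/3$ and $(y_p^2-1)_+\le\lambda(Q-1)_+\le\lambda n\sqrt d$. Using $\sqrt Q<21/20$, we get
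$$
\theta_1\le\tfrac14(1+n)Q^{3/2}\le\tfrac7{20}-\tfrac7{80}d,\qquad\theta_2\le\tfrac1{16}(1+n)Q\,d\le\tfrac1{12}d .
$$
Since $7/80>1/12$, the claim follows again.

Thus in Case 3 we have $\mathcal D\ge(1-\frac83\cdot\frac7{20})F=F/15$. If $\mathcal D=0$, then $x=0$ and $y=1$. In that event $\mathcal D=s_0q+jv$, and Lemma 3 with $p=1/S$ forces $v=q=0$. This is the point $O$. ∎

### C. Attraction to the rotating wave

Let $O_*$ denote the point $O$ for $s_0=s_*$.

**Lemma 5.** *Let $0<s_*\le S$, and let $\mathcal U$ be an open neighbourhood of $O_*$. For all $(\varepsilon,s_0)$ close to $(0,s_*)$ with $\varepsilon>0$, every solution of (5) tends to $S_0$ or meets $\mathcal U$.*

*Proof.* By (6), $(\ell\exp(\varepsilon\tau))'=\varepsilon s\exp(\varepsilon\tau)$. If $\ell\le0$ for all $\tau\ge0$, then $s$ is integrable. The solution is bounded, so it tends to $S_0$. Otherwise $\ell>0$ from some time on.

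Suppose the lemma is false. Then there are parameters $(\varepsilon_n,s_{0,n})\to(0,s_*)$ and solutions with $\ell>0$ that avoid $\mathcal U$.

*Step 1: a limit measure.* To keep track of passages near $\xi=\xi'=0$, use the coordinates
$$
\big(N,[\xi:\xi'],k\big)\in[0,\infty)\times\mathbb{CP}^1\times\mathbb R,\qquad N=|\xi|^2+|\xi'|^2 .
$$
The first equation of (5) is linear in $(\xi,\xi')$, with coefficients depending on $s$ and $k$. So (5) induces a smooth vector field on this space, including $N=0$.

Our solutions lie over the open hemisphere $\operatorname{Im}(\xi^*\xi')>0$. On it define $\vartheta=|\xi|^2/\operatorname{Im}(\xi^*\xi')$. On the boundary circle put $\vartheta=+\infty$, except that $\vartheta=0$ at the point $[0:1]$. This function is lower semicontinuous.

Let $\nu_n$ be a weak limit of the time-average measures of the $n$-th solution. It is an invariant probability measure, and $\nu_n(\mathcal U)=0$. Since $(\ln\ell)'=\varepsilon_n(\vartheta-1)$ and $\ell$ is bounded above, $\int\vartheta\,d\nu_n\le1$.

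By Lemma 2(b), all $\nu_n$ are supported in one compact set. A subsequence converges to a probability measure $\nu$ that is invariant for $\varepsilon=0$ and satisfies
$$
\nu(\mathcal U)=0,\qquad\int\vartheta\,d\nu\le1.\tag{11}
$$
From now on $s_0=s_*$.

*Step 2: the orbits carrying $\nu$.* The unperturbed flow crosses the set $\{[\xi:\xi']=[0:1]\}$ only at isolated times, so this set is $\nu$-null. By (11), $\nu$ is concentrated over the open hemisphere.

For $N>0$ we obtain the orbits of Lemma 3, and $\langle\vartheta\rangle=1/y$.

For $N=0$ the motion is the projectivization of $\xi''+k\xi=0$. If $k\le0$, it tends to the boundary circle, so these points are $\nu$-null by Poincaré recurrence. If $k>0$, it is periodic or constant, and we define $y=1/\langle\vartheta\rangle$. For this linear oscillator $\langle|\xi'|^2\rangle=k\langle|\xi|^2\rangle$, whence $\operatorname{Im}(\xi^*\xi')\le\sqrt k\,\langle|\xi|^2\rangle$. Thus $y^2\le k$, and we obtain degenerate data.

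*Step 3: balance relations.* Take the derivatives of $\ell$, of $H-s_0k/2$, and of any $C^1$ function of $\kappa$ along (5). Divide them by $\varepsilon_n$, integrate against $\nu_n$, and pass to the limit. By invariance of $\nu$ we may then replace each integrand by its orbit average. This gives
$$
\int M(1-y)\,d\nu=0,\qquad\gamma\int f(\kappa)x\,d\nu=\beta\int f(\kappa)\kappa\,d\nu\quad\text{for continuous }f,
$$
$$
\int T\,d\nu=\frac\gamma2\int(v+x^2)\,d\nu-\frac\beta2\int\kappa x\,d\nu .
$$
The choices $f=\kappa$ and $f=\varphi$ show that $\int\kappa x\,d\nu\ge0$ and $\int\varphi(\kappa)x\,d\nu\ge0$. Moreover, by (11),
$$
\int\Big[x(1-y)-s_0\frac{(1-y)^2}y\Big]d\nu=\int\Big[M(1-y)+s_0\Big(1-\frac1y\Big)\Big]d\nu\ge0 .
$$
Therefore $\int\mathcal D\,d\nu\le0$. By Lemma 4, $\nu$ is the unit mass at $O_*$. This contradicts $\nu(\mathcal U)=0$. ∎

We also need a local statement whose neighbourhood does not shrink as $\varepsilon\to0$. It is proved in Appendix B.

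**Lemma 6.** *Let $s_*>0$. For $(\varepsilon,s_0)$ near $(0,s_*)$ with $\varepsilon>0$, the point $O$ has two eigenvalues with negative real parts and a complex pair with real part $\frac12\varepsilon a_0(\varepsilon,s_0)$. The function $a_0$ is smooth up to $\varepsilon=0$, and $a_0(0,s_0)$ is a positive multiple of $(2\gamma-1)/4-2/s_0$.*

*(a) If $s_*\le S$, there are a neighbourhood $\mathcal U$ of $O_*$ and a constant $C_*$ with the following property. For all $(\varepsilon,s_0)$ close enough to $(0,s_*)$ with $\varepsilon>0$, every solution meeting $\mathcal U$ satisfies*
$$
\limsup_{\tau\to\infty}\operatorname{dist}(\text{solution},O)\le C_*\,(a_0)_+^{1/2}.
$$

*(b) Let $\gamma>1/2$ and $z_0=(2\gamma-1)/8$. For small $\varepsilon$, the Hopf bifurcation at $r_H$ is supercritical if*
$$
\chi(z_0)+\frac b\sigma(1-\gamma)z_0\tag{12}
$$
*is positive, and subcritical if it is negative.*

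### D. Proof of Theorem 1

Suppose that global stability fails along a sequence of parameters satisfying condition 1 or 2, with $\varepsilon_n\to0$. By Lemma 2(c), the values $s_{0,n}$ are bounded below by a positive constant. Passing to a subsequence, $s_{0,n}\to s_*\in(0,S]$.

Under condition 1 we have $a_0\le0$ by Lemma 1. Under condition 2 we have $\gamma<3/4$ and $s_*\le16$, so $a_0(0,s_*)<0$. In both cases $a_0(\varepsilon_n,s_{0,n})\le0$ for large $n$.

Take $\mathcal U$ from Lemma 6(a). For large $n$, Lemma 5 shows that every solution tends to $S_0$ or meets $\mathcal U$. In the second case it tends to $O$. This is a contradiction. ∎

**Remark 1.** For $2\sigma>b$, the third condition of [1, Theorem 4] requires auxiliary numbers $\gamma_0>0$ and $\vartheta_0$ such that
$$
|\sigma+\gamma_0r-\vartheta_0|^2\le4\gamma_0\sigma,\qquad\frac{\vartheta_0^2}{\gamma_0(1+\gamma_0)}<\frac{b^2(\sigma+1)}{2\sigma-b}.
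$$
For $r_1\ge1$, the first inequality forces $\gamma_0\le4\sigma/r_2^2$ and $\vartheta_0\ge(\sqrt\sigma-\sqrt{\gamma_0})^2$. The second then fails for large $|r_2|$. In the same regime, Theorem 1 gives a range of $r_1$ of order $r_2^2$.

## IV. Outer estimation: loss of local stability

Let $\sigma>b+1$ and $r_1>r_H$. By Lemma 1, both $S_0$ and $O$ have an eigenvalue with positive real part. A solution tending to one of them eventually lies on its local centre-stable manifold, which has positive codimension. Hence the set of initial data attracted to $S_0$ or $\mathcal C$ has Lebesgue measure zero.

So for $r_1>r_H$ even *practical* global stability in the sense of [1, 3], which asks only that almost all solutions converge, is impossible.

## V. The boundary of global stability: trivial or hidden?

**Theorem 2.** *Let $\sigma\ge2b+3$. There is $\omega_0=\omega_0(\sigma,b)$ such that the following holds for every $|\omega|\ge\omega_0$.*

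1. *System (1) is globally stable if and only if $r_1\le r_H$. The same is true of practical global stability. In particular, there are no nontrivial oscillations of (2), hidden or self-excited, for $r_1\le r_H$.*
2. *If $r_1-r_H>0$ is small enough, there is an invariant two-dimensional torus near $\mathcal C$ such that every solution tends to $S_0$, to $\mathcal C$, or to this torus. Almost every solution tends to the torus.*

*Proof.* Statement 1 follows from Theorem 1 and Section IV.

For statement 2, note that $z_0\ge1/16$, so (12) is positive. Fix a small $\varepsilon$. By Lemma 6(b) and the Hopf theorem [15], $O$ has a neighbourhood with the following property for all small $s_0-s_H(\varepsilon)>0$: each orbit that stays in it tends to $O$ or to a unique stable cycle.

As $s_0\downarrow s_H(\varepsilon)$, we have $a_0\to0$. Lemmas 5 and 6(a), with $s_*=S$, show that every solution not tending to $S_0$ eventually stays in that neighbourhood. The preimage of the cycle under the phase reduction is the required torus. The last assertion follows from Section IV. ∎

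The condition $\sigma\ge2b+3$ cannot be replaced by $\sigma>b+1$, the condition for $r_H$ to exist.

**Theorem 3.** *Let $0<\sigma-b-1\le(\sigma+1)/12$. For every sufficiently large $|\omega|$, system (1) is not globally stable when $r_H-r_1>0$ is small enough, although $\mathcal C$ is then linearly stable.*

*Proof.* Here $0<z_0\le1/96$, so $\chi(z_0)\le-1/120$. Also $b<\sigma$ and $1-\gamma<1/2$. Thus (12) is less than $-1/120+1/192<0$. By Lemma 6(b), the reduced system has an unstable cycle for $r_1$ slightly below $r_H$. ∎

## VI. Conclusion

For $\sigma\ge2b+3$ and large detuning, the inner and outer estimates of global stability for the complex Lorenz system coincide. The boundary is the explicit Hopf threshold $r_H$, and crossing it produces a small torus that attracts almost all solutions. This differs from the real Lorenz system, where the Hopf threshold is never the boundary.

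The number $\omega_0$ comes from a compactness argument and is not explicit. In particular, the results do not cover the very small detunings of the numerical experiments in [1]. The condition $\sigma\ge2b+3$ is not claimed to be optimal. Between the ranges of Theorems 2 and 3 the exact boundary remains undetermined.

## Appendix A. Proof of Lemma 3

The substitution $\xi(\tau)\mapsto\Lambda\xi(\Lambda\tau)$, $k\mapsto\Lambda^2k$ multiplies both sides of (8) and (9) by $\Lambda^2$. We may therefore take $M=1$, so that $y=\ell$.

**Step 1: moment identities.** The first integrals give
$$
s'^2=P(s):=-s^3-4ks^2+8Es-4\ell^2,\qquad s''=\tfrac12P'(s).
$$
Since $\langle P'(s)\rangle=0$, we have $8E=3(1+v)+8k$, and therefore
$$
P(1)=4q+3v.\tag{A1}
$$
If $v=0$, then $P(1)=0$ and $q=0$, so (8) holds for $2p\le\frac14$ and, as $v=0$, for all $p$.

Let $v>0$. Then $P(s)=(s_1-s)(s-s_2)(s+s_3)$ with $s_1>s_2>0$, $s_3>0$ and $s_1s_2s_3=4\ell^2$. Put $B=1+s_3$ and $U=(s+s_3)/B$. This function has mean $1$ and variance $w=v/B^2$, and
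$$
U'^2=B\,U(U_1-U)(U-U_2),\qquad U_1>U_2>0 .
$$
Define
$$
\Sigma=U_1+U_2,\quad\Pi=U_1U_2,\quad\delta=\frac{1-\Pi}w,\quad\alpha=\frac{3+\delta}2,\quad D=\frac{\delta+\alpha s_3}B .
$$
The identity $\langle U''\rangle=0$ reads $2\Sigma=3(1+w)+\Pi$. Hence $\Sigma-2=(3-\alpha)w$ and $(U_1-1)(1-U_2)=\alpha w$. Returning to $s$ and using (A1), we find
$$
4q+3v=\alpha Bv,\qquad s_1s_2=1-Dv,\qquad4\ell^2=s_3(1-Dv).\tag{A2}
$$

**Step 2: the bounds $\sqrt\Pi\le\delta\le1$.** The time distribution of $U$ is proportional to
$$
\frac{dU}{U\sqrt{\Sigma-U-\Pi/U}},
$$
which is invariant under $U\mapsto\Pi/U$. Put $\psi=U+\Pi/U$. Then
$$
\langle U\rangle=\tfrac12\langle\psi\rangle\ge\sqrt{U_1U_2},\qquad\operatorname{Var}\psi=2(w+\Pi-1)=2w(1-\delta).\tag{A3}
$$
Thus $\Pi\le1$ and $\delta\le1$.

Next we use Landen's transformation. The function $\phi=\psi+2\sqrt\Pi$ satisfies an equation of the same form as $U$:
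$$
\phi'^2=B\,\phi\,(\Sigma+2\sqrt\Pi-\phi)(\phi-4\sqrt\Pi).
$$
The first inequality of (A3), applied to $\phi$, gives $(1+\sqrt\Pi)^2\ge\sqrt\Pi\,(\Sigma+2\sqrt\Pi)$. Substituting $2\Sigma=3(1+w)+\Pi$, we get $3w\sqrt\Pi\le(2+\sqrt\Pi)(1-\Pi)$. Hence
$$
\delta\ge\frac{3\sqrt\Pi}{2+\sqrt\Pi}\ge\sqrt\Pi .
$$
Since $\Pi=1-\delta w$, this also gives
$$
1-\delta\le\frac{\delta w}{1+\delta}.\tag{A4}
$$

**Step 3: proof of (8).** Let $z=y/y_p$, so that $\ell^2=pz^2$. By (A2),
$$
\Gamma:=-q-\big(\tfrac14-2p\big)v=v\Big[2p-\frac{s_3}2+\frac{(1-\delta)B}8\Big].\tag{A5}
$$
The arithmetic–geometric mean inequality gives
$$
s_3=\frac{4pz^2}{1-Dv}\ge4p\,(2z-1+Dv).
$$
Together with (A4) and $1/8\le2p$, this yields
$$
\Gamma\le2pv\big[2(1-z)-Kv\big],\qquad K:=D-\frac\delta{(1+\delta)B}=\frac1B\Big(\frac{\delta^2}{1+\delta}+\alpha s_3\Big)>0.\tag{A6}
$$
If $z\ge1$, then $\Gamma<0$, as claimed.

Let $z<1$. Since $Dv\ge\delta w$, we have
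$$
z^2\le16\ell^2=4s_3(1-Dv)\le4s_3\Pi\le4s_3\delta^2 .
$$
Also $\alpha-\frac34\ge\frac9{16}(1+\delta)$, because $\delta\le1$. Hence
$$
BK\ge\frac{\delta^2}{1+\delta}+\frac9{16}(1+\delta)s_3+\frac34s_3\ge\frac32\delta\sqrt{s_3}+\frac34s_3\ge\frac34zB .
$$
Maximizing (A6) over $v$ gives $\Gamma\le2p(1-z)^2/K\le\frac83p(1-z)^2/z$. This is (8).

**Step 4: proof of (9).** As the orbit shrinks, the oscillations of $U$ and $\phi$ become harmonic. The range of $\psi$ has length $(\sqrt{U_1}-\sqrt{U_2})^2\sim2w$, so $\operatorname{Var}\psi\sim w^2/2$. By (A3), $1-\delta\sim w/4$.

Identity (A5) holds for every $p$. Take $p=\ell^2$ and use $s_3-4\ell^2=s_3Dv$:
$$
q=\big(2\ell^2-\tfrac14\big)v+v^2\Big[\frac{s_3D}2-\frac1{32B}+o(1)\Big].
$$
In the limit $s_3=4\ell^2$ and $D=(1+2s_3)/(1+s_3)$, so the bracket tends to $\chi(\ell^2)$. ∎

## Appendix B. Proof of Lemma 6

**Step 1: a normal form uniform in $\varepsilon$.** Near $O$ use the coordinates $|\xi|$, $|\xi|'$ and $\eta=(\ell-s_0,\kappa)$. For $\varepsilon=0$, the vector $\eta$ is constant, and $|\xi|$ is an analytic oscillator with one degree of freedom and a nondegenerate centre. Let $\zeta$ be its complex action–angle coordinate and $J=|\zeta|^2$. The vector field is $F_0+\varepsilon F_1$, where
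$$
F_0=(i\Omega(J,\eta)\zeta,\,0),\qquad\Omega(0,0)=\sqrt{4+s_0},\qquad F_1(0)=0 .
$$

Call a polynomial vector field *nonresonant* if its average over the rotations of $\zeta$ vanishes. The linear part of $F_0$ generates these rotations. So the Lie bracket with it is invertible on the nonresonant fields of each degree, and this persists under a small rotation-invariant perturbation.

The nonresonant terms of $F_0+\varepsilon F_1$ are $O(\varepsilon)$. We remove them in degree one by the implicit function theorem, and in degrees two and three by the homological equation. The resulting change of variables is $\mathrm{id}+O(\varepsilon)$ and is smooth in $(\varepsilon,s_0)$ up to $\varepsilon=0$. With $\mathcal N=(J^2+|\eta|^2)^{1/2}$, we obtain, uniformly in the parameters,
$$
J'/\varepsilon=J(a_0+a_1\cdot\eta+a_2J)+O(\mathcal N^{5/2}),\qquad\eta'/\varepsilon=\mathcal A\eta+Ja_3+O(\mathcal N^2).
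$$
To first order in $\varepsilon$, the change of variables adds a bracket with $F_0$ to $F_1$. Such a bracket has zero rotation average on the first integrals $J$ and $\eta$. Hence, at $\varepsilon=0$, the coefficients above are those of the averaged system. In that system, in the slow time $\varepsilon\tau$,
$$
\eta'=(M-\ell,\ \gamma x-\beta\kappa).
$$

For $J=0$ we have $\ell^2=M^2(k+M/2)$. Linearization gives, at $\varepsilon=0$,
$$
\mathcal A=\frac1{4+s_0}\begin{pmatrix}-s_0&-2s_0\\4\gamma&-2\gamma s_0-\beta(4+s_0)\end{pmatrix}.
$$
Its trace is negative and its determinant is positive, so it is a stable matrix.

Put $\tilde\eta=\eta+J\mathcal A^{-1}a_3$ and $\tilde a=a_2-a_1\cdot\mathcal A^{-1}a_3$, and redefine $\mathcal N$ with $\tilde\eta$ in place of $\eta$. Then
$$
J'/\varepsilon=J(a_0+a_1\cdot\tilde\eta+\tilde aJ)+O(\mathcal N^{5/2}),\qquad\tilde\eta'/\varepsilon=\mathcal A\tilde\eta+a_0J\mathcal A^{-1}a_3+O(\mathcal N^2).\tag{B1}
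$$
When $a_0=0$, the number $\tilde a$ is a positive multiple of the first Lyapunov coefficient.

**Step 2: the coefficients at $\varepsilon=0$.** Consider the averaged system at points of the curve $\eta'=0$, parametrized by $J$. There $J'=a_0J+\tilde aJ^2+O(J^3)$ and $v=v_1J+O(J^2)$ with $v_1>0$. On this curve $y=1$, $\gamma x=\beta\kappa$ and $\kappa=q-x/2$, so $x=(b/\sigma)q$. By (6), (7) and (9),
$$
\frac{\partial H}{\partial J}J'=-T+\frac{\gamma v}2=-v\Big[\frac2M-\frac{2\gamma-1}4+\chi\Big(\frac1M\Big)\frac v{M^2}\Big]+o(v^2).
$$
Since $\partial H/\partial J>0$, this gives the stated form of $a_0(0,s_0)$.

For $s_0=1/z_0$ we have $q=-\frac12(1-\gamma)z_0v+O(v^2)$ and $M=s_0+(b/\sigma)q$. Therefore
$$
\frac{\partial H}{\partial J}J'=-z_0^2v^2\Big[\chi(z_0)+\frac b\sigma(1-\gamma)z_0\Big]+o(v^2).
$$
So $\tilde a$ has the sign opposite to (12), and $\partial a_0/\partial s_0>0$ at this point. Both signs persist for small $\varepsilon$, which proves (b).

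**Step 3: proof of (a).** Let $s_*\le S$. Then either $a_0(0,s_*)<0$, or $\gamma\ge3/4$ and $s_*=S$. In the second case $a_0(0,s_*)=0$ and $\tilde a(0,s_*)<0$, since $\chi>0$ on $[1/16,\infty)$.

Choose a positive definite quadratic form $\mathcal Q$ whose derivative along $\mathcal A\tilde\eta$ is at most $-|\tilde\eta|^2$ for all nearby parameters. For $\mathcal V=J+K_0\mathcal Q(\tilde\eta)$ with $K_0\ge1$, system (B1) gives
$$
\mathcal V'/\varepsilon\le a_0J\big(1+O(K_0|\tilde\eta|)\big)+|a_1|J|\tilde\eta|+\tilde aJ^2-K_0|\tilde\eta|^2+O(K_0\mathcal N^{5/2}).
$$
Take $K_0$ large, and then take the neighbourhood of $O$ small. In either of the two cases,
$$
\mathcal V'/\varepsilon\le2(a_0)_+J-c_0\mathcal N^2\le C_1(a_0)_+^2-c_1\mathcal V^2,
$$
with positive constants independent of $(\varepsilon,s_0)$ near $(0,s_*)$.

Since $(a_0)_+\to0$ as $(\varepsilon,s_0)\to(0,s_*)$, a sublevel set of $\mathcal V$ of fixed size is forward invariant for all parameters close enough. This set contains a fixed neighbourhood $\mathcal U$ of $O_*$, and on it $\limsup\mathcal V\le\sqrt{C_1/c_1}\,(a_0)_+$. Finally, $\mathcal V$ is comparable to the squared distance from $O$. ∎
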